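\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{$\A$-principal and constant angle real hypersurfaces in complex quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Loo, the $\A$-principal Hopf hypersurfaces in the complex quadric $Q^m$, $m\geq3$, are the open parts of tubes around $Q^{m-1}$. We remove the Hopf condition. We show that a complete real hypersurface is $\A$-principal if and only if it is the set of oriented great circles tangent to an ovaloid in $S^{m+1}$; the tubes come from round spheres. For odd $m$, these are the only complete real hypersurfaces whose normal has constant angle. For even $m$, the only others are $\A$-isotropic. We also classify, without completeness, the $\A$-principal real hypersurfaces with constant mean curvature.
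\end{abstract}

\section{Introduction}

In a symmetric space of rank at least two, unit tangent vectors are not all congruent. The congruence class of the unit normal is then a first order invariant of a hypersurface, and one may ask for which hypersurfaces it is constant.

In the complex quadric $Q^m=SO_{m+2}/SO_mSO_2$, $m\geq3$, this class is measured by an angle $t\in[0,\pi/4]$ (cf. \cite{reckziegel}). The extreme values correspond to the two types of singular vectors. A real hypersurface is called \emph{$\A$-principal} if $t=0$ everywhere, and \emph{$\A$-isotropic} if $t=\pi/4$ everywhere. The tubes around a totally geodesic $Q^{m-1}$ are of the first type. The tubes around a totally geodesic $\C P^{m/2}$, $m$ even, are of the second (cf. \cite{berndt-suh}). For the corresponding angle in $Q^2=S^2\times S^2$, see \cite{urbano}.

Most results on these hypersurfaces assume the Hopf condition, namely that the Reeb vector field $\xi=-JN$ is an eigenvector of the shape operator $S$. Loo proved that an $\A$-principal Hopf hypersurface is an open part of a tube around $Q^{m-1}$ (cf. \cite{loo}, and also \cite{lee-suh}). Li, Tamaru and Yao used this in their classification of Hopf hypersurfaces with at most five distinct constant principal curvatures (cf. \cite{lty}). The Hopf condition cannot simply be deleted from Loo's statement, since the ruled real hypersurfaces of Kimura, Lee, P\'erez and Suh are $\A$-principal too (cf. \cite{klps}).

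In this paper we determine what happens without the Hopf condition. We regard $Q^m$ as the space of oriented great circles in $S^{m+1}$ and prove the following for all $m\geq3$.
\begin{enumerate}
\item A complete immersed real hypersurface is $\A$-principal if and only if it is the set of oriented great circles tangent to an ovaloid. In particular, it is compact and embedded (cf. Theorem~\ref{thm:main}).
\item An $\A$-principal real hypersurface with constant mean curvature, complete or not, is an open part of a tube around $Q^{m-1}$ or of one minimal ruled hypersurface. If instead $\la S\xi,\xi\ra$ is a non-zero constant, only the tubes occur (cf. Theorem~\ref{thm:cmc}).
\item Every complete real hypersurface satisfies $\inf t=0$, unless $m$ is even and $\sup t=\pi/4$ (cf. Theorem~\ref{thm:angle}). Hence a complete real hypersurface with constant angle either comes from an ovaloid or is $\A$-isotropic, and the latter occurs exactly when $m$ is even (cf. Theorem~\ref{thm:constant}).
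\end{enumerate}
For odd $m$, this is an explicit classification of the complete real hypersurfaces with constant angle. For the $\A$-isotropic ones we obtain a parametrization by Legendre immersions, not a list. Examples show that they can be non-compact, and that infinitely many topological types can occur.

The link with tangent lines has a classical source. As linear maps, $\A$-principal vectors have rank one. Algebraic hypersurfaces with rank one conormals in complex Grassmannians are called coisotropic. Gelfand, Kapranov and Zelevinsky, extending work of Cayley, showed that each of them is associated with a projective variety (cf. \cite[Ch.~4, Theorem~3.14]{gkz}, \cite{kohn}). Our local parametrization is a smooth real version of their Lagrangian argument. It is also known that the flats tangent to a positively curved convex hypersurface form an embedded coisotropic hypersurface (cf. \cite{kl}). The new part of the first statement above is the converse.

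Sect.~2 describes $Q^m$ and its singular vectors in terms of two-planes. In Sect.~3 we parametrize the real hypersurfaces with singular normal and compute the shape operator in the $\A$-principal case. The three statements above are proved in Sect.~4, 5 and 6 respectively.

\section{The complex quadrics}

Throughout, $m\geq3$. We write $x\cdot y$ for the Euclidean product on $\R^{m+2}$ and for its complex bilinear extension. The quadric $Q^m=\{[z]:z\cdot z=0\}$ carries the metric induced from $\C P^{m+1}$ with holomorphic sectional curvature $4$. A point $[z]$, where $z=(e_1+ie_2)/\sqrt2$ and $e_1,e_2$ are orthonormal, is identified with the oriented plane $P=e_1\wedge e_2$, and with the oriented great circle $P\cap S^{m+1}$.

A tangent vector $w\in P^\perp\otimes\C$ is identified with the map $X\in\Hom(P,P^\perp)$ whose complex linear extension satisfies $Xz=w$. The velocity $X$ of a curve $e_1\wedge e_2$ is given by $Xe_j=(e_j')^\perp$. The metric and its Levi-Civita connection are
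\begin{align}\label{eqn:metric}
\la X,Y\ra=\tfrac12\trace(X^*Y),\qquad
(\hat\nabla X)e=(d(Xe))^\perp-X\big((de)^P\big),
\end{align}
where $e$ is a local section of $P$ and the superscripts $\perp$ and $P$ denote the projections to $P^\perp$ and $P$. For $x\in P$ and $n\in P^\perp$, let $x^*\otimes n$ be the map $e\mapsto(x\cdot e)n$. Then $J(e_1^*\otimes n)=e_2^*\otimes n$.

By the singular value decomposition, each unit tangent vector has the form
\begin{align}\label{eqn:svd}
W=\sqrt2\,(\cos t\;e_1^*\otimes e_3+\sin t\;e_2^*\otimes e_4),
\end{align}
with $e_1,\dots,e_4$ orthonormal and a unique $t\in[0,\pi/4]$. We call $t$ the \emph{angle} of $W$. The conjugations in $\A$ are the maps $w\mapsto e^{i\tau}\bar w$, and $Wz=\cos t\,e_3+i\sin t\,e_4$. Thus $t$ is the usual parameter of \cite{reckziegel,loo}. In particular, $W$ is $\A$-principal ($t=0$) exactly when it has rank one, and $\A$-isotropic ($t=\pi/4$) exactly when it maps $P$ isometrically into $P^\perp$.

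\begin{lemma}\label{lem:angle}
Let $N,Y\in T_PQ^m$ be unit vectors, let $t$ be the angle of $N$, and put $Y^T=Y-\la Y,N\ra N$.
\begin{enumerate}
\item[(a)] If $Y$ is $\A$-principal, then $|Y^T|\geq\sin t$.
\item[(b)] If $Y$ is $\A$-isotropic, then $|Y^T|\geq\sin(\pi/4-t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Y=\sqrt2\,x^*\otimes n$ with $|x|=|n|=1$, then $|\la N,Y\ra|=|Nx\cdot n|/\sqrt2\leq\cos t$. If $Y$ is isometric, then (\ref{eqn:svd}) gives $|\la N,Y\ra|\leq(\cos t+\sin t)/\sqrt2=\cos(\pi/4-t)$.
\end{proof}

Let $\pr:TQ^m\to Q^m$ be the projection, and let $\vartheta$ be the canonical $1$-form, $\vartheta_W=\la W,d\pr(\cdot)\ra$. Denote by $\mathcal U_1$ and $\mathcal U_2$ the manifolds of unit $\A$-principal and unit $\A$-isotropic vectors.

An element of $\mathcal U_1$ is a vector $\sqrt2\,x^*\otimes n$ at a point $x\wedge u$. The orthonormal triple $(x,u,n)$ is unique up to a common sign. We define
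\[
q:\mathcal U_1\to\mathcal C_1:=\{(x,n):|x|=|n|=1,\ x\cdot n=0\}/\pm1
\]
by forgetting $u$.

An element $W$ of $\mathcal U_2$ at $[z]$ is given by $Wz=\bar v$, where $(z,v)$ is a unitary basis of a complex plane on which the bilinear product vanishes. This pair is unique up to $(z,v)\mapsto(e^{i\tau}z,e^{-i\tau}v)$. We put $q(W)=z\wedge v\in\Lambda^2\C^{m+2}$ and $\mathcal C_2:=q(\mathcal U_2)$.

\begin{lemma}\label{lem:contact}
Let $(\mathcal U,\mathcal C,\nu)$ be $(\mathcal U_1,\mathcal C_1,m-1)$ or $(\mathcal U_2,\mathcal C_2,2)$, and put $k=2m-1-\nu$. Then $q:\mathcal U\to\mathcal C$ is a bundle whose fibres are $\nu$-spheres, each embedded in $Q^m$ by $\pr$. Moreover, $\dim\mathcal C=2k+1$, and $\vartheta|_{\mathcal U}$ is the pull-back of a contact form on $\mathcal C$.
\end{lemma}
\begin{proof}
In both cases $q$ is an equivariant map between homogeneous spaces of $SO_{m+2}$, and so it is a bundle. In the first case the fibre is the sphere of unit vectors $u\perp x,n$. Also $\sqrt2\,\vartheta=n\cdot dx$, which is the standard contact form of the unit tangent bundle of $S^{m+1}$.

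In the second case the pairs $(z,v)$ form the Stiefel manifold of orthonormal $4$-frames, of dimension $4m-2$. Its quotient by $SU_2$ is $\mathcal C_2$, so $\dim\mathcal C_2=4m-5$. The fibre $SU_2/U_1$ of $q$ is mapped diffeomorphically onto the projective line through $[z]$ and $[v]$.

We have $\vartheta=\mathrm{Re}(v\cdot dz)$. Since $z\cdot dz=v\cdot dv=0$ and $z\cdot dv=-v\cdot dz$, this form is unchanged when $(z,v)$ is transformed by an $SU_2$-valued function. Hence it descends to $\mathcal C_2$. Write $z=(e_1+ie_2)/\sqrt2$, $v=(e_3-ie_4)/\sqrt2$ and $\omega_{jl}=de_j\cdot e_l$ on $SO_{m+2}$. Then $2\vartheta=\omega_{13}+\omega_{24}$, and the structure equations give
\[
2d\vartheta=(\omega_{12}-\omega_{34})\wedge(\omega_{23}-\omega_{14})
+\sum_{j=5}^{m+2}(\omega_{1j}\wedge\omega_{j3}+\omega_{2j}\wedge\omega_{j4}).
\]
Therefore $\vartheta\wedge(d\vartheta)^{2m-3}\neq0$.
\end{proof}

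\section{Real hypersurfaces with singular normal in $Q^m$}

A real hypersurface is a smooth immersion $\iota:M\to Q^m$ of a connected $(2m-1)$-manifold. Completeness refers to the induced metric. Let $N$ be a local unit normal, and put
\[
SX=-\hat\nabla_XN,\qquad \xi=-JN,\qquad \alpha=\la S\xi,\xi\ra,\qquad h=\trace S.
\]
The angle $t$ of $\pm N$ is a continuous function on $M$.

In the notation of Lemma~\ref{lem:contact}, a \emph{Legendre immersion} is an immersion $\lambda:L\to\mathcal C$ of a $k$-manifold which pulls the contact form back to zero. It determines an $S^\nu$-bundle over $L$ and a map to $Q^m$,
\[
M_\lambda=\{(\ell,W)\in L\times\mathcal U:\lambda(\ell)=q(W)\},\qquad
\Psi(\ell,W)=\pr W.
\]
Note that $\dim M_\lambda=2m-1$. We call $\lambda$ \emph{regular} if $\Psi$ is an immersion on all of $M_\lambda$.

\begin{lemma}\label{lem:param}
Let $\mathcal U$ be $\mathcal U_1$ or $\mathcal U_2$.
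\begin{enumerate}
\item[(a)] Wherever $\Psi$ is an immersion, it is a real hypersurface with unit normal $W\in\mathcal U$.
\item[(b)] Every real hypersurface $M$ with normal in $\mathcal U$ is locally of this form.
\item[(c)] If moreover $M$ is complete and $N$ is globally defined, then $(M,\iota)$ can be identified with $(M_\lambda,\Psi)$ for a regular Legendre immersion $\lambda$ of a connected manifold.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\vartheta$ vanishes on $M_\lambda$, which says that $W$ is orthogonal to the image of $d\Psi$. This gives (a).

Conversely, $N:M\to\mathcal U$ is an immersion with $N^*\vartheta=0$. Put $G=q\circ N$. The fibres of $q$ have dimension $\nu$, so the rank of $G$ is at least $2m-1-\nu=k$. Since $G$ annihilates the contact form, its rank is at most $k$. By the constant rank theorem, $G=\lambda\circ\sigma$ locally, where $\sigma$ is a submersion and $\lambda$ is a Legendre immersion. The map $p\mapsto(\sigma(p),N_p)$ is a local diffeomorphism into $M_\lambda$, and its composition with $\Psi$ is $\iota$. This gives (b).

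Under the hypotheses of (c), the components of the fibres of $G$ foliate $M$. Each leaf is closed in $M$, hence complete. It is mapped by $\iota$, locally isometrically, into one of the $\nu$-spheres of Lemma~\ref{lem:contact}. This map is a covering, and it is a diffeomorphism because $\nu\geq2$. All leaves are thus compact and simply connected. By the local Reeb stability theorem, the leaf space $L$ is a manifold and the projection $\sigma:M\to L$ is a fibre bundle. Now $G=\lambda\circ\sigma$ globally, and the local diffeomorphism $p\mapsto(\sigma(p),N_p)$ is bijective.
\end{proof}

For the rest of this section we consider the $\A$-principal case. Locally, or globally if $L$ is simply connected, $\lambda$ is represented by an orthonormal pair $(x,n)$ on the $m$-manifold $L$ with $n\cdot dx=0$. Then
\begin{gather*}
M_\lambda=\{(\ell,u):|u|=1,\ u\perp x(\ell),n(\ell)\},\\
\Psi=x\wedge u,\qquad N=\sqrt2\,x^*\otimes n,\qquad \xi=-\sqrt2\,u^*\otimes n.
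\end{gather*}

Fix $\ell\in L$ and put $T=\{x,n\}^\perp$. The form $dx\cdot dn$ is symmetric, so the image of $(dx,dn)$ is a Lagrangian subspace of $T\oplus T$. Such a subspace is the sum of the graph of a symmetric operator on some $T_1\subset T$ and of $0\oplus T_1^\perp$. Hence there are a basis $Y_1,\dots,Y_m$ of $T_\ell L$ and an orthonormal basis $E_1,\dots,E_m$ of $T$ with
\[
dx(Y_i)=s_iE_i,\qquad dn(Y_i)=-c_iE_i,\qquad s_i^2+c_i^2=1.
\]
If no $s_i$ vanishes, then $x$ is an immersion at $\ell$, with unit normal $n$ and principal curvatures $\kappa_i=c_i/s_i$. For a unit vector $u=\sum u_iE_i$, we put
\[
\delta_i=c_i\prod_{j\neq i}s_j,\qquad \Delta=\sum_{i=1}^m\delta_iu_i^2.
\]

\begin{lemma}\label{lem:shape}
The map $\Psi$ is an immersion at $(\ell,u)$ if and only if $\Delta\neq0$. At such a point,
\begin{align}
\alpha\Delta&=-\sqrt2\,s_1\cdots s_m,\label{eqn:alpha}\\
h\Delta&=\sqrt2\sum_{i=1}^mu_i^2\Big(c_i\sum_{l\neq i}c_l\prod_{j\neq i,l}s_j-s_1\cdots s_m\Big),\label{eqn:h}
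\end{align}
and $S\xi=\alpha\xi$ if and only if $\sum\delta_iu_iE_i$ is a multiple of $u$.
\end{lemma}
\begin{proof}
On $N^\perp=\{X:Xx\cdot n=0\}$ define
\[
\chi(X)=Xx+(Xu\cdot n)u\in T.
\]
The kernel of $\chi$ is $\mathcal K=\{u^*\otimes e:e\perp x,u,n\}$, and $d\Psi$ maps the tangent space of the fibre of $M_\lambda\to L$ isomorphically onto $\mathcal K$. On the orthogonal complement of $\mathcal K$, the map $\chi$ is a homothety onto $T$, with $\chi(\xi)=-\sqrt2\,u$.

Use the bases $Y_i$ and $E_i$. Let $s$ and $c$ be the diagonal matrices with entries $s_i$ and $c_i$, and let $R$ be the orthogonal projection of $T$ onto $\R u$. For $X=d\Psi(Y,\dot u)$ we have $Xx=(I-R)dx(Y)$ and $Xu\cdot n=-u\cdot dn(Y)$. Hence
\[
\chi(X)=DY,\qquad D:=(I-R)s+Rc.
\]
For diagonal matrices $a$ and $b$, the determinant formula for a rank one perturbation gives
\begin{align}\label{eqn:det}
\det\big((I-R)a+Rb\big)=\sum_iu_i^2\,b_i\prod_{j\neq i}a_j.
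\end{align}
Thus $\det D=\Delta$, which proves the first assertion.

Suppose $\Delta\neq0$. By (\ref{eqn:metric}),
\[
(SX)x=-\sqrt2\,(I-R)dn(Y),\qquad (SX)u=-\sqrt2\,(u\cdot dx(Y))n.
\]
Hence $S\mathcal K=0$ and
\[
\chi(SX)=\sqrt2\,D'Y,\qquad D':=(I-R)c-Rs.
\]
It follows that $h=\sqrt2\trace(D'D^{-1})$. So $h\Delta/\sqrt2$ is the derivative of $\det(D+\tau D')$ at $\tau=0$, and (\ref{eqn:h}) follows from (\ref{eqn:det}) with $a=s+\tau c$ and $b=c-\tau s$.

Finally, let $Y$ have the components $\Delta^{-1}u_i\prod_{j\neq i}s_j$. Then
\[
DY=u,\qquad \Delta\,D'Y=(I-R)\sum_i\delta_iu_iE_i-s_1\cdots s_m\,u.
\]
This gives (\ref{eqn:alpha}) and the last assertion.
\end{proof}

\begin{lemma}\label{lem:regular}
The Legendre immersion $(x,n)$ is regular if and only if $x$ is an immersion with definite second fundamental form.
\end{lemma}
\begin{proof}
We have $\Delta\neq0$ for every unit vector $u$ if and only if the $\delta_i$ are non-zero and of one sign. This forces all $s_j\neq0$, and then $\delta_i=\kappa_i\,s_1\cdots s_m$.
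\end{proof}

\section{Tangent circles of ovaloids}

An \emph{ovaloid} is a smooth compact hypersurface $\Sigma\subset S^{m+1}$ which has definite second fundamental form and bounds a convex body in an open hemisphere. Let $\mathcal T(\Sigma)\subset Q^m$ be the set of oriented great circles tangent to $\Sigma$.

By Lemmas~\ref{lem:param} and \ref{lem:regular}, the map $(x,u)\mapsto x\wedge u$ immerses the unit tangent bundle of $\Sigma$ as an $\A$-principal real hypersurface. A supporting great hypersphere touches $\Sigma$ at only one point, so this map is injective. Thus $\mathcal T(\Sigma)$ is a compact embedded $\A$-principal real hypersurface (cf. \cite{kl}).

For a unit vector $y$, let $Q^{m-1}=\{P:P\perp y\}$. Its unit speed normal geodesics are
\[
r\mapsto\big(\cos(\sqrt2r)\,x+\sin(\sqrt2r)\,y\big)\wedge u,\qquad x\wedge u\in Q^{m-1}.
\]
Hence the tube of radius $r\in(0,\pi/(2\sqrt2))$ around $Q^{m-1}$ is $\mathcal T(\Sigma)$, where $\Sigma$ is the round sphere with centre $y$ and radius $\pi/2-\sqrt2r$.

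We now show that there are no other complete examples.

\begin{theorem}\label{thm:main}
Let $M$ be a complete real hypersurface in $Q^m$, $m\geq3$. Then $M$ is $\A$-principal if and only if $M$ is embedded as $\mathcal T(\Sigma)$ for an ovaloid $\Sigma\subset S^{m+1}$. The ovaloid is unique up to the antipodal map. In particular, $M$ is then compact and diffeomorphic to $SO_{m+1}/SO_{m-1}$.
\end{theorem}
\begin{proof}
Suppose $M$ is $\A$-principal. By Lemma~\ref{lem:param}(c), its universal cover is $M_\lambda$ for a regular Legendre immersion $\lambda:L\to\mathcal C_1$. The fibres of $M_\lambda\to L$ are connected, so $L$ is simply connected and $\lambda$ lifts to a pair $(x,n)$. By Lemma~\ref{lem:regular}, $x:L\to S^{m+1}$ is an immersion with definite second fundamental form. Reversing $N$ if necessary, we take this form to be positive with respect to $n$.

We show in four steps that $x$ embeds $L$ as an ovaloid. We use two classical facts about Euclidean space. By Hadamard's theorem, a compact connected immersed hypersurface of dimension at least two with definite second fundamental form is embedded and bounds a convex body. By the Tietze--Nakajima theorem, a closed, connected, locally convex set is convex. Both hold in an open hemisphere, by central projection.

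\medskip
\textbf{Step 1.} \emph{A family of caps.}
Fix $\ell_0\in L$, and put $x_0=x(\ell_0)$ and $n_0=n(\ell_0)$. Define
\begin{gather*}
\Omega=\{y\in S^{m+1}:y\cdot x_0+i\,y\cdot n_0\notin(-\infty,0]\},\\
\theta(y)=\arg(y\cdot x_0+i\,y\cdot n_0)\in(-\pi,\pi),\qquad y\in\Omega,
\end{gather*}
and let $f=\theta\circ x$ on $x^{-1}(\Omega)$. The level sets of $\theta$ are totally geodesic. Hence the Hessian of $f$ at a critical point is a non-zero multiple of the second fundamental form. Each critical point is therefore a non-degenerate minimum or maximum. The point $\ell_0$ is a minimum, and $f(\ell_0)=0$.

For $a\in(0,\pi)$, let $U_a$ be the component of $\{f<a\}$ containing $\ell_0$. We call $a$ \emph{good} if the closure $\overline U_a$ in $L$ is a compact subset of $x^{-1}(\Omega)$ and contains no critical point other than $\ell_0$. By elementary Morse theory, the good values form an open interval $(0,a^*)$ with $0<a^*\leq\pi$. For good $a$, the set $\overline U_a$ is a closed disc on which $0\leq f\leq a$, and the positive levels of $f$ in it are $(m-1)$-spheres. Put $U=\bigcup_{a<a^*}U_a$.

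\medskip
\textbf{Step 2.} \emph{The caps are convex.}
Let $a$ be good. The set $\{0\leq\theta\leq a\}$ lies in the open hemisphere $\{|\theta-a/2|<\pi/2\}$. Central projection of this hemisphere turns the levels of $\theta$ into parallel hyperplanes.

For $0<a'\leq a$, the map $x$ immerses the sphere $\partial U_{a'}$ in $\{\theta=a'\}$. Its second fundamental form there is positive with respect to the projection of $n$. Since $m-1\geq2$, Hadamard's theorem shows that it is embedded and bounds a convex body $D_{a'}$, into which the projection of $n$ points.

Hence $x$ embeds $\overline U_a$, and $x(\overline U_a)\cup D_a$ is the boundary of the compact connected set
\[
B_a=\{x_0\}\cup\bigcup_{0<a'\leq a}D_{a'}.
\]
Near each of its boundary points, $B_a$ coincides with the convex side of a small piece of $x(L)$, or with the half-space $\{\theta\leq a\}$, or with the intersection of the two. So $B_a$ is locally convex, and therefore convex. In particular,
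\begin{align}\label{eqn:support}
x(\ell)\cdot n(\ell')\geq0\qquad\text{for all }\ell,\ell'\in U.
\end{align}

\medskip
\textbf{Step 3.} \emph{The closure $\overline U$ is a compact subset of $x^{-1}(\Omega)$.}
Let $a$ be good and $\ell\in U_a$. Choose a great $2$-sphere containing $x_0$, $n_0$ and $x(\ell)$. It contains the interior points $\cos\varepsilon\,x_0+\sin\varepsilon\,n_0$ of $B_a$, for small $\varepsilon>0$. So it lies in no supporting hypersphere, and it is transversal to $x(\overline U_a)$.

This $2$-sphere cuts $B_a$ in a convex disc. The part of the boundary of the disc lying in $D_a$ is a segment, a point or empty. The rest is a smooth connected curve in $x(U_a)$, which contains an arc $\gamma$ from $x_0$ to $x(\ell)$. By the Gauss--Bonnet formula, the geodesic curvature of $\gamma$ satisfies $\int|k_g|\leq2\pi$.

Parametrize $\gamma$ by arc length. Then $(\gamma,\gamma')$ defines a curve in $M_\lambda$, and by (\ref{eqn:metric}) its image $\gamma\wedge\gamma'$ has speed $|k_g|/\sqrt2$. Hence the fibre of $M_\lambda$ over any $\ell\in U$ is at distance at most $\sqrt2\,\pi$ from the compact fibre over $\ell_0$. Since $M_\lambda$ is complete, the Hopf--Rinow theorem shows that $\overline U$ is compact.

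Now let $y\in x(\overline U)$. By (\ref{eqn:support}), $y\cdot n\geq0$ near $\ell_0$. If $y\cdot n_0>0$, then $y\in\Omega$. Otherwise $y\cdot n$ has a minimum at $\ell_0$. Then $y$ is orthogonal to $n_0$ and to $dn(T_{\ell_0}L)=\{x_0,n_0\}^\perp$, so $y=\pm x_0$. The Hessian of $x_0\cdot n$ at $\ell_0$ is $-dx\cdot dn$, which is positive definite. Thus $y=x_0\in\Omega$.

\medskip
\textbf{Step 4.} \emph{The caps close up.}
By Step~3, $a^*=\max_{\overline U}f<\pi$, and $U=U_{a^*}$. Since $a^*$ is not good, $\overline U$ contains a critical point $\ell_1\neq\ell_0$. It is not in $U$, so $f(\ell_1)=a^*$. It is a limit of points where $f$ is smaller, so it is a maximum.

A small punctured ball around $\ell_1$ is connected, lies in $\{f<a^*\}$ and meets $U$. It is therefore contained in $U$. For $a$ close to $a^*$, the connected level $\partial U_a=U\cap\{f=a\}$ must then be the boundary of a small disc around $\ell_1$. The union of this disc with $\overline U_a$ is open and compact, so it equals $L$. Thus $L$ is compact, and $x(L)\subset\{0\leq\theta\leq a^*\}$ lies in an open hemisphere. By Hadamard's theorem, $x$ embeds $L$ as an ovaloid $\Sigma$.

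\medskip
It follows that $\Psi$ embeds $M_\lambda$ as $\mathcal T(\Sigma)$. Since $\Psi$ factors through the covering $M_\lambda\to M$, this covering is trivial. The normal line of $M$ at $x\wedge u$ determines $\pm x$, so $M$ determines $\Sigma\cup(-\Sigma)$. As $\Sigma$ is diffeomorphic to $S^m$, its unit tangent bundle is diffeomorphic to $SO_{m+1}/SO_{m-1}$. The converse was shown before the theorem.
\end{proof}

\begin{remark}
Sweeping a locally convex hypersurface by caps is a classical method (cf. \cite{heijenoort}). For compact hypersurfaces of spheres, the convexity theorem is due to do Carmo and Warner \cite{docarmo-warner}. It does not apply directly here, since we do not know beforehand that $L$ is compact, or even complete in the metric induced by $x$. The total curvature bound in Step~3 takes the place of that hypothesis.
\end{remark}

\section{$\A$-principal real hypersurfaces with constant mean curvature}

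Let $\Gamma\subset S^{m+1}$ be a submanifold of dimension $m-1$. Its unit normal bundle is a Legendre immersion. We may take $s_1=0$ and $c_1=1$, where $E_1$ is normal to $\Gamma$. The numbers $c_i/s_i$, $i\geq2$, are the principal curvatures of $\Gamma$ in the direction $n$. Here $\Delta=u_1^2s_2\cdots s_m$. So the great circles which meet $\Gamma$ non-tangentially form an immersed $\A$-principal hypersurface, and $\alpha=0$ on it by (\ref{eqn:alpha}).

When $\Gamma$ is the great sphere of a subspace $\R^m\subset\R^{m+2}$, we obtain the smooth part of a Schubert variety,
\[
\mathcal S=\{P\in Q^m:\dim(P\cap\R^m)=1\}.
\]
It is minimal by (\ref{eqn:h}). It is foliated by open parts of the quadrics $\{P:P\perp n\}$, $n\perp\R^m$, and so it belongs to the class of ruled real hypersurfaces studied in \cite{klps}.

\begin{theorem}\label{thm:cmc}
Let $M$ be an $\A$-principal real hypersurface in $Q^m$, $m\geq3$, not necessarily complete.
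\begin{enumerate}
\item[(a)] $M$ has constant mean curvature if and only if it is congruent to an open part of a tube around $Q^{m-1}$ or of $\mathcal S$.
\item[(b)] $\alpha$ is a non-zero constant if and only if $M$ is congruent to an open part of a tube around $Q^{m-1}$.
\item[(c)] $\alpha=0$ if and only if $M$ is locally an open set of great circles meeting an $(m-1)$-dimensional submanifold of $S^{m+1}$ non-tangentially.
\end{enumerate}
\end{theorem}
\begin{proof}
The listed hypersurfaces have the stated properties by (\ref{eqn:alpha}) and (\ref{eqn:h}). An open part of a tube or of $\mathcal S$ determines the corresponding sphere in $S^{m+1}$ up to sign. As $M$ is connected, it therefore suffices to prove the converses locally.

So let $M$ be an open subset of $M_\lambda$ which projects onto a connected $L$. For each $\ell\in L$, equations (\ref{eqn:alpha}) and (\ref{eqn:h}) hold for an open set of unit vectors $u$. If $\alpha$ or $h$ is constant, we may thus compare the coefficients of $u_i^2$, using $\sum u_i^2=1$. Note also that at most one $s_j$ vanishes at $\ell$, since $\Delta\neq0$.

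If $\alpha=0$, exactly one $s_j$ vanishes at each point. Then $x$ has constant rank $m-1$, and locally its image is a submanifold $\Gamma$. The immersion $(x,n)$ takes values in the unit normal bundle of $\Gamma$, which has dimension $m$. This proves (c).

If $\alpha$ is a non-zero constant, then no $s_j$ vanishes, and (\ref{eqn:alpha}) gives $\kappa_i=-\sqrt2/\alpha$ for all $i$. So $x(L)$ lies in a round sphere which is not a great sphere. This proves (b).

Now let $H=h/\sqrt2$ be constant, and let $L_0\subset L$ be the open set on which $x$ is an immersion.

\medskip
\textbf{Case I.} $L_0\neq\emptyset$.

On $L_0$, we divide (\ref{eqn:h}) by $s_1\cdots s_m$ and compare coefficients. This gives
\[
\kappa_i^2-(\kappa_1+\cdots+\kappa_m-H)\kappa_i+1=0,\qquad i=1,\dots,m.
\]
Let $\kappa$ be a principal curvature of $x$ at some point, with multiplicity $p$. Then $\kappa\neq0$, the remaining $m-p$ principal curvatures equal $1/\kappa$, and
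\[
\kappa+\frac1\kappa=p\kappa+\frac{m-p}\kappa-H.
\]
Equivalently,
\[
(p-1)\kappa^2-H\kappa+(m-p-1)=0.
\]
Since $m\geq3$, the coefficients $p-1$ and $m-p-1$ are not both zero. Hence the principal curvatures lie in a finite set depending only on $H$ and $m$, and they are locally constant.

By Cartan's formula, if a hypersurface of the unit sphere has exactly two distinct constant principal curvatures, their product is $-1$ (cf. \cite{cecil-ryan}). Here the product would be $1$. So $dn=-\kappa\,dx$ on each component of $L_0$, with a constant $\kappa\neq0$. This equation persists on the closure of the component. As $(x,n)$ is an immersion, $dx$ is injective there too. Hence the component is all of $L$, and $M$ is an open part of a tube.

\medskip
\textbf{Case II.} $L_0=\emptyset$.

As in (c), $L$ is locally an open subset of the unit normal bundle of a submanifold $\Gamma$. Take $s_1=0$ and $c_1=1$. For $i\geq2$, the coefficient of $u_i^2$ in (\ref{eqn:h}) gives
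\[
0=c_i\prod_{j\neq1,i}s_j,
\]
so $c_i=0$. Thus the shape operator of $\Gamma$ vanishes for an open set of unit normals at each point. These span the normal space, so $\Gamma$ is totally geodesic. Hence $M$ is congruent to an open part of $\mathcal S$.
\end{proof}

\begin{remark}
Loo's theorem \cite{loo} follows in the same way. If $M$ is Hopf, Lemma~\ref{lem:shape} gives $\delta_1=\cdots=\delta_m\neq0$. Then $x$ is a totally umbilical immersion which is not totally geodesic, and $M$ is an open part of a tube.
\end{remark}

\section{Real hypersurfaces with constant angle in $Q^m$}

Locally, every constant angle occurs. Take a short geodesic segment in a maximal flat through a point $o$, consisting of regular points for the isotropy group of $o$. The union of the orbits through the segment is a real hypersurface. Along the segment its normal is tangent to the flat and parallel. So its angle is constant, and can be prescribed by choosing the direction of the segment. We shall see that completeness rules out all angles other than $0$ and $\pi/4$.

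We first describe a function whose gradient is $\A$-isotropic. Let $m$ be even, and let $K$ be an orthogonal complex structure on $\R^{m+2}$. Define $b:Q^m\to[-1,1]$ by
\[
b(e_1\wedge e_2)=Ke_1\cdot e_2.
\]
By (\ref{eqn:metric}),
\[
(\grad b)e_1=-2(Ke_2+be_1),\qquad(\grad b)e_2=2(Ke_1-be_2).
\]
These two vectors are orthogonal and have length $2\sqrt{1-b^2}$. Hence $\grad b$ is $\A$-isotropic wherever it is non-zero, and
\begin{align}\label{eqn:b}
|\grad b|^2=4(1-b^2).
\end{align}

The sets $Z_\pm=\{b=\pm1\}$ consist of the $K$-invariant planes, with one orientation or the other. They are copies of $\C P^{m/2}$, of real codimension $m$. Their tangent vectors are the maps commuting with $K$. Their normal vectors are the maps anticommuting with $K$, and these are $\A$-isotropic. The other level sets of $b$ are the tubes around $\C P^{m/2}$ studied in \cite{berndt-suh}.

\begin{theorem}\label{thm:angle}
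Let $M$ be a complete real hypersurface in $Q^m$, $m\geq3$. If $\inf_Mt>0$, then $m$ is even and $\sup_Mt=\pi/4$. In particular, every compact real hypersurface has a point with singular normal, and a point with $\A$-principal normal if $m$ is odd.
\end{theorem}
\begin{proof}
Passing to the universal cover, we assume that $M$ is simply connected. Put $t_0=\inf t>0$. Homology is taken with integer coefficients.

\medskip
\textbf{Step 1.} \emph{A fibration over $S^{m+1}$.}
Consider the circle bundle
\[
\hat M=\{(p,x)\in M\times S^{m+1}:x\in\iota(p)\}
\]
over $M$, and the map $\rho:\hat M\to S^{m+1}$, $\rho(p,x)=x$. Write $\iota(p)=P=x\wedge u$. The tangent vectors of $\hat M$ at $(p,x)$ are the pairs $(X,Xx+\mu u)$ with $X\in T_pM$ and $\mu\in\R$.

The adjoint of the map $T_pM\to P^\perp$, $X\mapsto Xx$, sends $e$ to $2(x^*\otimes e)^T$. By Lemma~\ref{lem:angle}(a), this vector has length at least $\sqrt2\,|e|\sin t_0$. Hence the equation $Xx=e$ is solvable in $T_pM$ for every $e\in P^\perp$. Its solution $X_e$ of least norm depends smoothly on the data and satisfies
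\[
|X_e|\leq\frac{|e|}{\sqrt2\sin t_0}.
\]

Thus $\rho$ is a submersion, and $e+\mu u\mapsto(X_e,e+\mu u)$ defines a horizontal lift. A horizontal lift of a smooth path $[0,1]\to S^{m+1}$ has bounded speed in $M$. By completeness it stays in a compact subset of $\hat M$, and so it exists on all of $[0,1]$. By Ehresmann's theorem, a submersion with this lifting property is a fibre bundle (cf. \cite[Ch.~9]{besse}).

The fibre $F$ of $\rho$ is a manifold of dimension $m-1$, so $H_m(F)=0$. It is connected, because $\hat M$ is connected and $S^{m+1}$ is simply connected. The exact Wang sequence
\[
H_{m+1}(\hat M)\stackrel{\rho_*}{\longrightarrow}H_{m+1}(S^{m+1})\longrightarrow H_m(F)
\]
now shows that
\begin{align}\label{eqn:onto}
\rho_*H_{m+1}(\hat M)=H_{m+1}(S^{m+1})\cong\mathbb Z.
\end{align}

\medskip
\textbf{Step 2.} \emph{$m$ is even.}
The maps $(p,x)\mapsto\cos\tau\,x+\sin\tau\,u$, $0\leq\tau\leq\pi$, form a homotopy from $\rho$ to $-\rho$. By (\ref{eqn:onto}), the antipodal map of $S^{m+1}$ has degree $1$. Hence $m$ is even.

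\medskip
\textbf{Step 3.} \emph{$\sup t=\pi/4$.}
Suppose that $t_1=\sup t<\pi/4$. The two singular values of $N$ are then distinct everywhere, so the vector $e_3$ in (\ref{eqn:svd}) is determined by $N$ up to sign. As $M$ is simply connected, we obtain a continuous map $e_3:M\to S^{m+1}$ with $e_3(p)\perp\iota(p)$. The homotopy $\cos\tau\,x+\sin\tau\,e_3(p)$, $0\leq\tau\leq\pi/2$, deforms $\rho$ into a map which factors through $M$. By (\ref{eqn:onto}),
\begin{align}\label{eqn:nonzero}
H_{m+1}(M)\neq0.
\end{align}

We compute this group in a second way, using the function $b$. Since $N$ is nowhere $\A$-isotropic, $\iota$ is transversal to $Z_\pm$. So $M_\pm=\iota^{-1}(Z_\pm)$ are closed subsets of $M$, and submanifolds of dimension $m-1$ and codimension $m$.

Let $V$ be the gradient of $b\circ\iota$ on $M$. By (\ref{eqn:b}) and Lemma~\ref{lem:angle}(b),
\[
\varepsilon(1-b^2)\leq|V|^2\leq4(1-b^2),\qquad\varepsilon=4\sin^2(\pi/4-t_1)>0.
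\]
The flow of $V$ exists for all times, and it fixes $M_\pm$ pointwise. Along the flow line starting at $p\notin M_-$ we have, for $\tau\geq0$,
\[
\frac{d}{d\tau}(1-b)=-|V|^2\leq-\varepsilon\,(1+b(p))(1-b).
\]
Hence $1-b$ and $|V|$ decay exponentially, locally uniformly in $p$. By completeness, the flow converges locally uniformly on $M\setminus M_-$ as $\tau\to\infty$, with limits in $M_+$. Thus $M_+$ is a deformation retract of $M\setminus M_-$. In the same way, $M_-$ is a deformation retract of $M\setminus M_+$.

The first retraction gives $H_{m+1}(M\setminus M_-)=H_{m+1}(M_+)=0$. Since $M_+$ has codimension $m\geq3$, the set $M\setminus M_+$ is simply connected. By the second retraction, so is $M_-$. Its normal bundle is therefore orientable, and the Thom isomorphism gives
\[
H_{m+1}(M,M\setminus M_-)\cong H_1(M_-)=0.
\]
The exact sequence of the pair $(M,M\setminus M_-)$ yields $H_{m+1}(M)=0$. This contradicts (\ref{eqn:nonzero}).
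\end{proof}

\begin{theorem}\label{thm:constant}
Let $M$ be a complete real hypersurface in $Q^m$, $m\geq3$. Then $M$ has constant angle if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $M=\mathcal T(\Sigma)$ for an ovaloid $\Sigma\subset S^{m+1}$. In this case $M$ is $\A$-principal.
\item[(b)] $m$ is even, and $M$ or a double cover of $M$ is $M_\lambda$ for a regular Legendre immersion $\lambda:L^{2m-3}\to\mathcal C_2$. In this case $M$ is $\A$-isotropic and is foliated by projective lines of $Q^m$.
\end{enumerate}
Case (b) occurs for every even $m$.
\end{theorem}
\begin{proof}
Suppose $t$ is constant. By Theorem~\ref{thm:angle}, either $t=0$, or $m$ is even and $t=\pi/4$. In the first case we apply Theorem~\ref{thm:main}. In the second we apply Lemma~\ref{lem:param}(c), after passing to a double cover if $N$ is not globally defined. The converse follows from Lemma~\ref{lem:param}(a). The regular level sets of $b$ are examples of (b).
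\end{proof}

\begin{corollary}
Let $m\geq3$ be odd. A complete real hypersurface in $Q^m$ with constant angle and constant mean curvature is a tube around a totally geodesic $Q^{m-1}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:constant}, the hypersurface is $\mathcal T(\Sigma)$. On it $\alpha$ never vanishes, by (\ref{eqn:alpha}), whereas $\alpha=0$ on $\mathcal S$. Now apply Theorem~\ref{thm:cmc}(a).
\end{proof}

\begin{remark}
The class in Theorem~\ref{thm:constant}(b) is large.
\begin{enumerate}
\item[(a)] For compact $L$, regularity is an open condition in the $C^1$ topology. By the Legendre neighbourhood theorem (cf. \cite{geiges}), every $C^2$-small function on $L$ defines a nearby Legendre immersion. So each tube around $\C P^{m/2}$ lies in an infinite-dimensional family of compact $\A$-isotropic real hypersurfaces.

\item[(b)] Let $m\equiv2\pmod4$, and let $K_1,K_2,K_3$ be anticommuting orthogonal complex structures on $\R^{m+2}$. Let $\beta=(b_1,b_2,b_3):Q^m\to\R^3$ consist of the corresponding functions. For each unit vector $a\in\R^3$, the function $a\cdot\beta$ is the function $b$ of the complex structure $\sum a_jK_j$. By (\ref{eqn:b}), $\beta$ is a proper submersion over the open unit ball, and all normals of its fibres are $\A$-isotropic. It attains the value $0$, and hence every value in the ball.

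Consequently, each component of the pull-back under $\beta$ of a complete surface immersed in the open ball is a complete $\A$-isotropic real hypersurface. This gives non-compact examples, and compact ones with arbitrarily large first Betti number. Thus the compactness and the fixed topological type in Theorem~\ref{thm:main} do not extend to the $\A$-isotropic case. The construction is modelled on the Clifford foliations of spheres (cf. \cite{radeschi}).
\end{enumerate}
\end{remark}

\end{document}
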